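\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cleq}{\preccurlyeq}
\newcommand{\cgeq}{\succcurlyeq}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\QED}{\hfill{\bf QED}}

\title{Sharp stability and global solvability for an inverse problem for a multi-speed hyperbolic PDE in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the $N\times N$ system $CU_{tt}-U_{xx}-AU_x-BU=0$ on $x\ge0$, at rest for $t<0$ and driven by $U(0,t)=\delta(t)I$, where $C(x)$ is a known positive diagonal matrix. For two constant speeds, Rakesh and Sacks proved Lipschitz stability for recovering coefficients from $U_x(0,\cdot)$, under a priori bounds and up to the depth probed by the slow wave. We prove stability in every $L^p$ for any number of variable speeds. For constant speeds, among others, we obtain a two-sided estimate in which each entry is recovered up to its own travel time depth, given the parts lying beyond these depths. Without those parts, no entry need be determined past the slow depth. In the self-adjoint case, for any prescribed $A$, we show that $B\mapsto U_x(0,\cdot)$ is a bijection onto the data satisfying a positivity condition, and that stability up to the slow depth needs no a priori bound on $B$.
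\end{abstract}

\section{Introduction}

We write $a\cleq b$ when $a$ is at most a constant times $b$, and $a\asymp b$ when also $b\cleq a$. Matrices are $N\times N$, coefficients and kernels are real, and $|M|$ is the sum of the moduli of the entries of $M$. Convolutions and Laplace transforms $\hat f(k)=\int_0^\infty e^{-kt}f(t)\,dt$ are taken in time. Let $\Lambda(x)=\operatorname{diag}(\lambda_1(x),\dots,\lambda_N(x))$, where the $\lambda_j\in C^2[0,\infty)$ lie between two positive constants, and put $C=\Lambda^2$, $\Lambda_0=\Lambda(0)$. The speeds $1/\lambda_j$ may cross or coincide. Fix $1\le p\le\infty$. For $A\in W^{1,p}_{loc}[0,\infty)$ and $B\in L^p_{loc}[0,\infty)$, let $U$ solve the IBVP
\begin{equation}\label{ibvp}
\begin{gathered}
CU_{tt}-U_{xx}-AU_x-BU=0\quad\text{on }[0,\infty)\times\R,\\
U=0\ \text{ for }t<0,\qquad U(0,t)=\delta(t)I .
\end{gathered}
\end{equation}
The inverse problem is to find $A,B$, or some of their entries, from $U_x(0,t)$ for $t<T$. It arises in the testing of composite and Timoshenko beams; see [MNS05] and [RS10].

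Put
\[
c_{ij}=\lambda_i+\lambda_j,\qquad \tau_{ij}(x)=\int_0^xc_{ij},\qquad
P_{ij}=-\frac{\lambda_ja_{ij}+\Lambda'_{ij}}{c_{ij}},\qquad
\Gamma_{ij}=b_{ij}-\frac{\lambda_j}{c_{ij}}\,a_{ij}' .
\]
Theorem \ref{thm:forward}, stated at the end of this section, shows that
\begin{equation}\label{data}
U_x(0,t)=-\Lambda_0\delta'(t)+P(0)\delta(t)+r(t),\qquad r\in L^p_{loc}[0,\infty).
\end{equation}
So the data consist of $A(0)$ and the function $r$, which we call the \emph{response}.

For a positive function $\gamma$ let $\Omega(\gamma)=\{(x,t):x,t\ge0,\ t+\int_0^x\gamma\le T\}$, and let $[0,X(\gamma)]$ be the base of this triangle. We write $\Omega_s,X_s$ when $\gamma=2\max_j\lambda_j$, we write $\Omega_f,X_f$ when $\gamma=2\min_j\lambda_j$, and we put $X_{ij}=X(c_{ij})$. Thus $X_s\le X_{ij}\le X_f$.

For constant speeds, linearization about $A=B=0$ gives $c_{ij}r_{ij}(c_{ij}x)=\Gamma_{ij}(x)$, as computed in [RS10] for $N=2$. So the linearized data determine $\Gamma_{ij}$ on $[0,X_{ij}]$ and do not see the rest of it. For the nonlinear problem, Rakesh and Sacks [RS10, Theorem 1] proved a Lipschitz estimate in the maximum norm on the shortest of these intervals, $[0,X_s]$. They assumed two constant speeds, bounds on $\|A\|_{C^2}$ and $\|B\|_{C^1}$, that $A$ has zero diagonal and a known value at $0$, and that either $A$ or the off-diagonal part of $B$ is known.

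Our first result covers the whole range suggested by the linearization. Given a second pair $(\tilde A,\tilde B)$, we write $\Delta A=A-\tilde A$, $\Delta r=r-\tilde r$, and so on. Let
\[
\|(A,B)\|_{p,X}=|A(0)|+\|A'\|_{L^p(0,X)}+\|B\|_{L^p(0,X)} .
\]

\begin{theorem}[Stability]\label{thm:stab}
Suppose that $\|(A,B)\|_{p,X_f}\le K$, $\|(\tilde A,\tilde B)\|_{p,X_f}\le K$ and
\begin{equation}\label{H}
|\Delta A'|\le K|\Delta\Gamma|\quad\text{a.e. on }(0,X_f).
\end{equation}
\begin{enumerate}
\item[(a)] For arbitrary speeds,
\[
\|(\Delta A,\Delta B)\|_{p,X_s}\cleq|\Delta A(0)|+\|\Delta r\|_{L^p(0,T)} .
\]
\item[(b)] Suppose any two of the functions $c_{ij}$ are either identical or nowhere equal. This holds for all constant speeds, and for two speeds which never meet. Then
\begin{equation}\label{sharp}
\|(\Delta A,\Delta B)\|_{p,X_f}\asymp|\Delta A(0)|+\|\Delta r\|_{L^p(0,T)}
+\sum_{i,j}\|\Delta\Gamma_{ij}\|_{L^p(X_{ij},X_f)} .
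\end{equation}
\end{enumerate}
The constants depend only on $K$, $\Lambda$ and an upper bound for $T$. If $A=\tilde A$, the a priori bounds are needed only in the norm $\|\cdot\|_{1,X_f}$.
\end{theorem}

Condition (\ref{H}) says that the prior information suffices for the linearized problem. It holds if, for each $(i,j)$, one of $a_{ij},b_{ij}$ is known. So part (a) with $N=2$, $p=\infty$ contains the theorem of [RS10]. By part (b), the data and the parts of $\Gamma$ unseen by the linearized problem together form bi-Lipschitz coordinates for the coefficients.

Next we ask which $r$ occur, and whether the a priori bounds can be removed. The system is formally self-adjoint when $A^\top=-A$ and $B-B^\top=A'$. For a symmetric $r\in L^1(0,T)$ put $L=T/2$ and define, on $L^2((0,L),\R^N)$, the connecting form
\[
\cC_r(f,g)=\int_0^L\Lambda_0f\cdot g\,dt+\frac12\int_0^L\!\!\int_0^L\Big(\int_{|t-s|}^{t+s}r\Big)f(s)\cdot g(t)\,ds\,dt .
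\]
We call $r$ \emph{positive on $(0,T)$} if it is symmetric and $\cC_r(f,f)\ge\epsilon\|f\|^2_{L^2}$ for some $\epsilon>0$ and all $f$. We abbreviate this inequality to $\cC_r\ge\epsilon$.

\begin{theorem}[Global solvability]\label{thm:global}
Fix a skew-symmetric $A\in W^{1,p}_{loc}[0,\infty)$, and let $\mathcal B$ be the set of $B\in L^p_{loc}[0,\infty)$ with $B-B^\top=A'$. The speeds are arbitrary.
\begin{enumerate}
\item[(a)] A function $r\in L^p(0,T)$ is the response on $(0,T)$ of some $B\in\mathcal B$ if and only if it is positive on $(0,T)$.
\item[(b)] The map $B\mapsto r$ is a bijection from $\mathcal B$ onto the set of $r\in L^p_{loc}[0,\infty)$ which are positive on every $(0,T)$.
\item[(c)] If the responses of $B,\tilde B\in\mathcal B$ have $L^1(0,T)$ norms at most $K$ and satisfy $\cC_r\ge\epsilon$, $\cC_{\tilde r}\ge\epsilon$, then
\[
\|B-\tilde B\|_{L^p(0,X_s)}\cleq\|r-\tilde r\|_{L^p(0,T)},
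\]
with a constant depending only on $K,\epsilon,T,\Lambda$ and $\max_{[0,X_s]}|A|$.
\end{enumerate}
\end{theorem}

The hypotheses in (c) can be checked from the measurements. By (b), in the self-adjoint case the data say nothing about $A$ except its value at $0$, so some condition such as (\ref{H}) is necessary in Theorem \ref{thm:stab}. The last term in (\ref{sharp}) is also necessary, even if one only wants the fastest entry slightly beyond $X_s$.

\begin{theorem}[Sharpness of the slow depth]\label{thm:sharp}
Let $N=2$, let $\lambda_1<\lambda_2$ be constants, and let $A=0$. For every $T$ there are symmetric, locally bounded $B,\tilde B$ with the same response on $(0,T)$ such that, for a.e.\ $x>X_s$ close to $X_s$,
\[
|\Delta b_{22}(x)|\asymp1,\qquad|\Delta b_{12}(x)|\asymp(x-X_s)^2,\qquad|\Delta b_{11}(x)|\asymp(x-X_s)^4 .
\]
\end{theorem}

Apart from [RS10], the closest earlier work concerns self-adjoint systems with two speeds. Belishev, Blagovestchenskii and Ivanov [BBI97] reconstructed $A,B$ from $r$ together with a function $l$ which describes the slow waves and is not measured. Belishev and Ivanov [BI02] characterized the responses by positivity, and Belishev and Pestov [BP15] gave a characterization for two separated variable speeds. So the positivity condition is theirs. In those results, however, $A$ is produced by the construction and cannot be prescribed. For instance, they do not show that a positive $r$ comes from a system with $A=0$, which is part of Theorem \ref{thm:global}. For known $A$, recovery of $B$ on a small interval was obtained in [BI03], and uniqueness for $A=0$ in [MNS05]. For a single speed and $A=0$, parts (a) and (b) of Theorem \ref{thm:global} belong to the classical Gelfand--Levitan--Krein theory; see [BK20] for references and for the non-self-adjoint version. The spectral uniqueness theorem in [Bo21] requires weights with different complex arguments, and so does not apply to positive $C$.

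Our proofs do not use slow waves. We work with the Riccati equation for the response of the medium below depth $x$. This is the idea of invariant imbedding [CDK83], which has also been applied to multi-component first order systems. For $N=1$, $C=1$, $A=0$, our equation is Simon's equation for the $A$-amplitude [Si99]. To prove Theorem \ref{thm:stab}(b) we integrate its fast and slow entries in opposite directions, under one exponential weight. To prove Theorem \ref{thm:global} we exclude blow-up by a matrix, multi-speed form of the nonlinear Plancherel identity which Sylvester, Winebrenner and Gylys-Colwell [SWG96] used for scalar layer stripping. We do not describe the range in the non-self-adjoint case, and we do not know whether (\ref{sharp}) survives when the $c_{ij}$ cross.

We now state the result on the forward problem. Put $Q=B+P'+(A+P)P$ and consider, for $x,t\ge0$,
\begin{equation}\label{R}
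\begin{gathered}
m_x-\Lambda m_t-m_t\Lambda+F=0,\qquad F:=(A+P)m+mP+m*m,\\
c_{ij}(x)\,m_{ij}(x,0)=Q_{ij}(x).
\end{gathered}
\end{equation}
Let $[m]_{q,\Omega}$ be the supremum of the $L^q$ norms of $m$ on the vertical slices of $\Omega$. A solution is required to have $[m]_{1,\Omega_f}<\infty$ for every $T$, and to satisfy the $(i,j)$ equation in integrated form along almost every curve $t+\tau_{ij}(x)=\text{const}$. Explicitly, with $s=t+\tau_{ij}(x)$ and $\xi=\tau_{ij}^{-1}(s)$,
\begin{equation}\label{up}
m_{ij}(x,t)=\frac{Q_{ij}(\xi)}{c_{ij}(\xi)}+\int_x^\xi F_{ij}(y,s-\tau_{ij}(y))\,dy .
\end{equation}

\begin{theorem}[The forward problem]\label{thm:forward}
\begin{enumerate}
\item[(a)] Problem (\ref{ibvp}) has a unique solution in $C^1([0,\infty),\mathcal D'(\R))$, problem (\ref{R}) has a unique solution $m$, and (\ref{data}) holds with $r=m(0,\cdot)$. For $q=1$ and $q=p$, $[m]_{q,\Omega_f}$ is bounded in terms of $\|(A,B)\|_{q,X_f}$, $\Lambda$ and an upper bound for $T$. In the self-adjoint case $m$ is symmetric.
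\item[(b)] There is a kernel $n$ on $[0,X_f]\times(0,\infty)$, with $\sup_x\|e^{-\sigma t}n(x,\cdot)\|_{L^1}<\infty$ for some $\sigma$, such that $M=-k\Lambda+P+\hat n$ is absolutely continuous in $x$ and solves
\begin{equation}\label{ric}
M'+M^2+AM+B=k^2C\quad\text{on }[0,X_f]
\end{equation}
for all large real $k$. Every such kernel equals $m$ on $\Omega_f$.
\end{enumerate}
\end{theorem}

Subtracting the case $x=0$ of (\ref{up}), with the same $s$, gives
\begin{equation}\label{down}
m_{ij}(x,t)=r_{ij}(s)-\int_0^xF_{ij}(y,s-\tau_{ij}(y))\,dy .
\end{equation}
This provides a reconstruction method, which [RS10] left open, whether or not the system is self-adjoint. If $A$ is known, (\ref{down}) is a closed equation for $m$ on $\Omega_s$. Since $\|m*m\|_{L^1}\le\|m\|_{L^1}^2$, Picard iteration solves it on successive $x$-intervals of a fixed length, determined by $[m]_{1,\Omega_s}$, $A$ and $\Lambda$. The trace $m(x,0)$ then gives $Q$, and hence $B$, on $[0,X_s]$.

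Sections 2--5 contain the proofs of Theorems 1--4, in that order. Section 5 does not depend on the others.

\section{Proof of Theorem \ref{thm:stab}}

All parts of the theorem come from one estimate, which uses only some entries of the response.

\begin{prop}\label{prop:comp}
Let $\gamma$ be positive and continuous, $\Omega=\Omega(\gamma)$ and $X=X(\gamma)\le X_f$. Split the index pairs into two sets $\cI_f,\cI_s$, one of which may be empty. Suppose that on $[0,X]$
\[
c_{ij}\le\gamma,\qquad\gamma\le c_{kl},\qquad c_{ij}<c_{kl}\qquad\text{for }(i,j)\in\cI_f,\ (k,l)\in\cI_s .
\]
Assume (\ref{H}), and that $K$ bounds $|A|,|\tilde A|$ on $[0,X]$, the norms $[m]_{1,\Omega},[\tilde m]_{1,\Omega}$ and, unless $A=\tilde A$, also $[\tilde m]_{p,\Omega}$. Put
\[
\cE=|\Delta A(0)|+\sum_{\cI_f}\|\Delta r_{ij}\|_{L^p(0,T)}+\sum_{\cI_s}\|\Delta\Gamma_{ij}\|_{L^p(0,X)} .
\]
Then $\|(\Delta A,\Delta B)\|_{p,X}+\|\Delta m\|_{L^p(\Omega)}+\|\Delta F\|_{L^p(\Omega)}\cleq\cE$. The constant depends only on $K$, $\Lambda$, the gap between the two families and an upper bound for $T$.
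\end{prop}

\noindent{\bf Proof.}
Choose $\eta>0$ and $\phi\in C^1[0,X]$, with $\phi(0)=0$ and $\phi'\ge\eta$, so that
\begin{equation}\label{phi}
c_{ij}\le\phi'-\eta\ \text{ on }\cI_f,\qquad c_{ij}\ge\phi'+\eta\ \text{ on }\cI_s .
\end{equation}
For small $\eta$ we may take $\phi'=\eta+\max_{\cI_f}c_{ij}$, or $\phi'=\eta$ if $\cI_f$ is empty. For $\sigma\ge1$ put $w=e^{-\sigma(t+\phi(x))}\le1$ and
\[
\begin{aligned}
\alpha&=\|e^{-\sigma\phi}\Delta A\|_{L^p(0,X)},&\qquad \beta&=\|e^{-\sigma\phi}\Delta\Gamma\|_{L^p(0,X)},\\
D&=\|w\,\Delta m\|_{L^p(\Omega)},&\Phi&=\|w\,\Delta F\|_{L^p(\Omega)} .
\end{aligned}
\]
These are finite by Theorem \ref{thm:forward}. We derive four inequalities with constants independent of $\sigma$. We use that $|\Delta P|\cleq|\Delta A|$ and $|\Delta Q-\Delta\Gamma|\cleq|\Delta A|$.

First,
\[
\Delta F=(A+P)\Delta m+(\Delta m)P+m*\Delta m+\Delta m*\tilde m+(\Delta A+\Delta P)\tilde m+\tilde m\,\Delta P,
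\]
so Young's inequality on each vertical slice gives
\begin{equation}\label{e1}
\Phi\cleq D+\alpha .
\end{equation}

Second, (\ref{H}) gives
\[
e^{-\sigma\phi(x)}|\Delta A(x)|\le|\Delta A(0)|+K\int_0^xe^{-\sigma\eta(x-y)}e^{-\sigma\phi(y)}|\Delta\Gamma(y)|\,dy,
\]
and therefore
\begin{equation}\label{e2}
\alpha\cleq\cE+\beta/\sigma .
\end{equation}

Third, represent $\Delta m_{ij}$ by (\ref{down}) for $(i,j)\in\cI_f$ and by (\ref{up}) for $(i,j)\in\cI_s$. The conditions on $\gamma$ keep both paths of integration in $\Omega$. By (\ref{phi}), in both cases
\[
w(x,t)\le e^{-\sigma\eta|x-y|}\,w(y,s-\tau_{ij}(y))
\]
along the path. The weighted endpoint terms have $L^p(\Omega)$ norm $\cleq\cE+\alpha$. The change of variables $(x,t)\mapsto(x,s)$ has Jacobian one, so Young's inequality in $x$, for fixed $s$, gives
\begin{equation}\label{e3}
D\cleq\cE+\alpha+\Phi/\sigma .
\end{equation}

Fourth, for $(i,j)\in\cI_f$ we set $t=0$ in (\ref{down}) and obtain
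\[
e^{-\sigma\phi(x)}|\Delta Q_{ij}(x)|\cleq|\Delta r_{ij}(\tau_{ij}(x))|+\int_0^x(w|\Delta F|)(y,\tau_{ij}(x)-\tau_{ij}(y))\,dy .
\]
Take $L^p$ norms in $x$ and use Minkowski's inequality. The entries of $\Delta\Gamma$ in $\cI_s$ are already included in $\cE$, so
\begin{equation}\label{e4}
\beta\cleq\cE+\alpha+\Phi .
\end{equation}

For large $\sigma$, (\ref{e1}) and (\ref{e3}) give $D+\Phi\cleq\cE+\alpha$. Then (\ref{e2}) and (\ref{e4}) give $\beta\cleq\cE+\beta/\sigma$. So for one large $\sigma$ all four quantities are $\cleq\cE$. We now remove the weight, and note that $|\Delta A'|+|\Delta B|\cleq|\Delta\Gamma|$ by (\ref{H}). \QED

\medskip
Under the hypotheses of Theorem \ref{thm:stab}, the required bounds on $m,\tilde m$ follow from Theorem \ref{thm:forward}. When $A=\tilde A$ only the case $q=1$ of those bounds enters the constant. Part (a) is the case $\gamma=2\max_j\lambda_j$, $\cI_s=\emptyset$ of the proposition.

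For (b), list the distinct functions $c_{ij}$ as $\gamma_1>\dots>\gamma_n$ and put $X_l=X(\gamma_l)$, so that $X_1=X_s$ and $X_n=X_f$. Let $\cE_*$ be the right side of (\ref{sharp}). We show by induction that $\|(\Delta A,\Delta B)\|_{p,X_l}\cleq\cE_*$. The case $l=1$ is (a). For $l>1$ use the proposition with $\gamma=\gamma_l$ and $\cI_f=\{(i,j):c_{ij}\le\gamma_l\}$. If $(i,j)\in\cI_s$ then $X_{ij}\le X_{l-1}$, so
\[
\|\Delta\Gamma_{ij}\|_{L^p(0,X_l)}\le\|\Delta\Gamma_{ij}\|_{L^p(0,X_{l-1})}+\|\Delta\Gamma_{ij}\|_{L^p(X_{ij},X_f)}\cleq\cE_* .
\]
Hence $\cE\cleq\cE_*$, which completes the induction.

For the opposite inequality take $\gamma=\gamma_n$ and $\cI_f=\emptyset$. By (\ref{up}) at $x=0$ and the proposition,
\[
\|\Delta r\|_{L^p(0,T)}\cleq\|\Delta Q\|_{L^p(0,X_f)}+\|\Delta F\|_{L^p(\Omega_f)}\cleq\|(\Delta A,\Delta B)\|_{p,X_f}.
\]
The other terms of $\cE_*$ obey the same bound by definition. \QED

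\section{Proof of Theorem \ref{thm:global}}

For a symmetric $r\in L^1(0,T)$ put $h_r(t)=-\frac12\int_0^{|t|}r$ and define, on $L^2((-L,L),\R^N)$, the translation invariant form
\[
\cT_r(f,g)=\int\Lambda_0f\cdot g\,dt+\iint h_r(t-s)f(s)\cdot g(t)\,ds\,dt .
\]
Even and odd functions are orthogonal for $\cT_r$, and $\cT_r=2\cC_r$ on odd functions. Since $A$ is skew-symmetric, we also have $P^\top=A+P$.

\subsection{Necessity of positivity}

We use Blagoveshchenskii's classical argument. Let $B\in\mathcal B$, $f\in C_c^\infty(0,L)$, $g(t)=f(L-t)$ and $u=U*g$. Put $H(t,s)=\int_0^\infty Cu(x,t)\cdot u(x,s)\,dx$ and $Rg=-\Lambda_0g'+r*g$. Integration by parts gives
\[
H_{tt}-H_{ss}=g(t)\cdot Rg(s)-Rg(t)\cdot g(s),
\]
because the terms containing $A(0)$ and $P(0)$ cancel. As $H=0$ for $t\le0$, the value $H(L,L)$ is half the integral of the right side over $0<t<L$, $t<s<2L-t$. Evaluating this integral gives
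\begin{equation}\label{blag}
\cC_r(f,f)=\int_0^\infty Cu(x,L)\cdot u(x,L)\,dx\ge0 .
\end{equation}

This holds for every $L$. Since $\cC_r$ is $\Lambda_0$ plus a compact operator, its null space is finite dimensional, and it remains to show that this space is trivial. Suppose $f\ne0$ is odd, supported in $[-L,L]$, and $\cT_r(f,f)=0$. The functions $f_a=f(\cdot+a)+f(\cdot-a)$ are odd. For $0<a<1$, translation invariance and the Cauchy--Schwarz inequality for odd functions on $(-L-2,L+2)$ give
\[
\cT_r(f_a,f_a)=\cT_r(2f+f_{2a},f)=0 .
\]
The $f_a$ are linearly independent, as their Fourier transforms show. This contradicts the finite dimension of the null space on the larger interval. So $r$ is positive.

\subsection{Preparation of the data}

From now on $r\in L^p(0,T)$ is symmetric, with $\|r\|_{L^1}\le K$ and $\cC_r\ge\epsilon$. In this subsection the constants depend only on $K,\epsilon,T,\Lambda_0$. We shall convert $r$ into a strictly contractive reflection coefficient.

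The first step is a shift of the spectrum. For $\kappa>0$ let $j(y)=\kappa J_1(\kappa\sqrt y)/\sqrt y$, where $J_1$ is the Bessel function. The function $j$ is entire, and bounded for $y\ge0$. Put
\[
\cV f(t)=f(t)-\int_0^ts\,j(t^2-s^2)f(s)\,ds,\qquad r_\kappa(t)=\cV r(t)-j(t^2)\Lambda_0 .
\]
The Volterra operator $\cV$ is invertible on each $L^q(0,T)$. By the standard Laplace transform formulas, $\widehat{\cV f}(k)=\hat f(\sqrt{k^2+\kappa^2})$, and $j(t^2)$ has transform $\sqrt{k^2+\kappa^2}-k$. Applying Theorem \ref{thm:forward}(b) to $M(x,\sqrt{k^2+\kappa^2})$, and using the injectivity of $\cV$, we find that on $(0,T)$
\begin{equation}\label{shift}
(A,B)\text{ has response }r\iff(A,B-\kappa^2C)\text{ has response }r_\kappa .
\end{equation}

\begin{lemma}\label{lem:shift}
There are $\kappa,\theta>0$, determined by $K,\epsilon,T,\Lambda_0$, such that
$\cT_{r_\kappa}(g,g)+\theta\,(\int g)\cdot(\int g)\cgeq\|g\|_{L^2}^2$ for all $g\in L^2((-L,L),\R^N)$.
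\end{lemma}

\noindent{\bf Proof.}
Let $\cV^*$ be the adjoint of $\cV$ on $L^2(0,L)$. We claim that
\begin{equation}\label{conj}
\cC_{r_\kappa}(f,g)=\cC_r(\cV^*f,\cV^*g).
\end{equation}
Both sides are affine and continuous in $r\in L^1$. For $r=0$, apply (\ref{blag}) to each component, for the scalar equation $u_{tt}-u_{xx}+\kappa^2u=0$. Its response is $-j(t^2)$ and $u(\cdot,L)=\cV^*f$, which gives (\ref{conj}). It suffices to compare the linear parts when $r$ is a constant symmetric matrix times $\varphi_E(t)=\sin(\sqrt E\,t)/\sqrt E$, $E>0$, since these functions span a dense subspace. There the identity follows from
\[
\frac12\int_{|t-s|}^{t+s}\varphi_E=\varphi_E(t)\varphi_E(s),\qquad\cV\varphi_E=\varphi_{E+\kappa^2}.
\]

By (\ref{conj}), $\cT_{r_\kappa}$ is coercive on odd functions. Even functions of mean zero are limits of derivatives $f'$, where $f\in C_c^\infty(0,L)$ is extended oddly. For such $f$ put $v=\cV^*f$. The formula for $\cV^*$ shows that the odd extension of $v$ is in $C_c^\infty(-L,L)$. Testing against all $\varphi_E$ gives $\cV^*(-f'')=-v''+\kappa^2v$. With $\lambda=\min_j\lambda_j(0)$ and norms in $L^2(0,L)$, we get
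\[
\begin{aligned}
\tfrac12\cT_{r_\kappa}(f',f')&=\cC_{r_\kappa}(-f'',f)=\tfrac12\cT_r(v',v')+\kappa^2\cC_r(v,v)\\
&\ge\lambda\|v'\|^2-K\|v\|\|v'\|+\kappa^2\epsilon\|v\|^2 .
\end{aligned}
\]
In the last step one derivative was moved onto $h_r$. Take $\kappa^2=K^2/(2\lambda\epsilon)$, so that the right side is at least $\frac\lambda2\|v'\|^2$. Since $\cV^*-I$ maps $L^2$ into $H^1$ and $\|f\|\cleq\|v\|\cleq\|v'\|$, we have $\|f'\|\cleq\|v'\|$.

Thus $\cT_{r_\kappa}$ is coercive on all functions of mean zero. Write a general $g$ as such a function plus a constant, and take $\theta$ large enough to absorb the terms involving the constant. \QED

\medskip
The second step uses the extension theorem of Dym and Gohberg [DG80], stated here after conjugation by $\Lambda_0^{1/2}$.

\begin{quote}\it
Let $h\in L^1(-T,T)$ be matrix valued, with $h(-t)=h(t)^*$. Suppose $g\mapsto\Lambda_0g+\int h(\cdot-s)g(s)\,ds$ is positive definite on $L^2$ of an interval of length $T$. Then $h$ has an extension in $L^1(\R)$ for which $\Lambda_0+\int_\R e^{-i\omega t}h(t)\,dt$ is positive definite for every real $\omega$.
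\end{quote}

By Lemma \ref{lem:shift} this applies to $h=h_{r_\kappa}+\theta I$. We need uniform bounds for the extension. As $r$ varies, $h$ stays bounded in $W^{1,1}(-T,T)$. So the closure of the set of these $h$ is compact in $L^2(-T,T)$, and the theorem applies to each $h_0$ in this closure. Averaging an extension of $h_0$ with its conjugate and its reflection makes it real, even and symmetric.

By the Riemann--Lebesgue lemma the positivity is uniform in $\omega$, so it survives perturbations which are small in $L^1(\R)$. We may therefore take the tail, that is the part in $|t|>T$, smooth with compact support. The same tail then serves all $h$ near $h_0$ with one lower bound, and by compactness finitely many tails serve all $h$. Finally we alter the tail on a very short interval so that it joins the given $h$ continuously.

Put $z=2h$ on $(0,\infty)$. Then $z\in W^{1,p}(0,\infty)$ is symmetric, has compact support, and
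\begin{equation}\label{z}
-z'=r_\kappa\text{ on }(0,T),\qquad\Lambda_0+\re\hat z(i\omega)\cgeq I,\qquad\|z\|_{L^1}+\|z\|_{L^2}+\|z\|_{(T)}\cleq1,
\end{equation}
where $\|z\|_{(\ell)}:=\|z\|_{L^\infty(0,\ell)}+\|z'\|_{L^1(0,\ell)}$.

The third step is a Cayley transform. Let $\mathcal X$ be the Banach space of symmetric matrix functions on $(0,\infty)$ with norm $\|(1+t)\rho\|_{L^2}+\|\rho'\|_{L^1}$. This norm controls the $L^1$ and $L^\infty$ norms. Put
\[
\zeta=\Lambda_0^{-1/2}z\Lambda_0^{-1/2},\qquad\hat\rho_0=-\hat\zeta\,(2I+\hat\zeta)^{-1}.
\]
By (\ref{z}) and the maximum principle, $I+\re\hat\zeta\ge0$ for $\re k\ge0$. The function $\hat\zeta$ is entire and tends to zero at infinity in $\re k\ge-1$. Hence $(2I+\hat\zeta)^{-1}$ is bounded and analytic in some half plane $\re k>-\eta$, and the Paley--Wiener theorem gives $e^{\eta t}\rho_0\in L^2(0,\infty)$. Together with $2\rho_0=-\zeta-\zeta*\rho_0$, this shows that $\rho_0\in\mathcal X$.

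On the imaginary axis $(2I+\hat\zeta)^{-1}$ has operator norm at most $1$, and
\begin{equation}\label{contr}
I-\hat\rho_0^*\hat\rho_0=4(2I+\hat\zeta^*)^{-1}(I+\re\hat\zeta)(2I+\hat\zeta)^{-1}\cgeq I .
\end{equation}
Plancherel's theorem and the equation $2\rho_0=-\zeta-\zeta*\rho_0$ now give
\begin{equation}\label{init}
\|\rho_0\|_{L^2}+\|\rho_0\|_{(T)}\cleq1,\qquad
E_0:=-\frac1{2\pi}\int_\R\log\det(I-\hat\rho_0^*\hat\rho_0)(i\omega)\,d\omega\cleq1 .
\end{equation}

\subsection{Layer stripping in the large}

Consider the following evolution in $x$:
\begin{equation}\label{rho}
\rho_x-\Lambda\rho_t-\rho_t\Lambda=G:=S\rho-\rho S-\rho*W\rho,\qquad\rho(0,\cdot)=\rho_0 .
\end{equation}
Here the symmetric matrix $W(x)$ and the skew-symmetric matrix $S(x)$ are
\[
W_{ij}=-c_{ij}\,\rho_{ij}(x,0),\qquad
S_{ij}=(\lambda_j-\lambda_i)\rho_{ij}(x,0)-\frac{\sqrt{\lambda_i\lambda_j}}{c_{ij}}\,a_{ij}.
\]
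This choice of $S$ will produce the prescribed $A$. Being skew-symmetric, $S$ drops out of the main a priori estimate.

\begin{prop}\label{prop:strip}
Problem (\ref{rho}) has a solution $\rho\in C([0,\infty),\mathcal X)$. With $\ell(x)=T-2\int_0^x\max_j\lambda_j$, it satisfies
\begin{equation}\label{tri}
\|\rho(x,\cdot)\|_{L^2(0,\infty)}+\|\rho(x,\cdot)\|_{(\ell(x))}\cleq1,\qquad0\le x<X_s,
\end{equation}
with a constant as in Theorem \ref{thm:global}(c).
\end{prop}

\noindent{\bf Proof.}
With $s=t+\tau_{ij}(x)$, the integrated form of (\ref{rho}) is
\begin{equation}\label{mild}
\rho_{ij}(x,t)=(\rho_0)_{ij}(s)+\int_0^xG_{ij}(y,s-\tau_{ij}(y))\,dy .
\end{equation}
The left translations occurring here are strongly continuous contractions of $\mathcal X$. The map $\rho\mapsto G$ is Lipschitz on bounded subsets of $\mathcal X$ and continuous in $x$. So there is a local solution, which continues as long as its norm stays bounded. It is $C^1$ in $x$ with values in $L^1$. For $\re k\ge0$, its Laplace transform satisfies
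\begin{equation}\label{rhohat}
\hat\rho'=W+(k\Lambda+S)\hat\rho-\hat\rho\,Y,\qquad Y:=-k\Lambda+S+W\hat\rho .
\end{equation}

Let $k=i\omega$ and $D=I-\hat\rho^*\hat\rho$. Since $\pm k\Lambda+S$ are skew-Hermitian, (\ref{rhohat}) gives $D'=-Y^*D-DY$. By (\ref{contr}), $D$ therefore remains positive definite. So $\hat\rho(x,i\omega)$ is a contraction, and
\[
0\le-\log\det D(x)=-\log\det D(0)+\int_0^x\tr\big(W(y)\,2\re\hat\rho(y,i\omega)\big)\,dy .
\]
Multiply by $e^{-\eta\omega^2}/2\pi$, integrate in $\omega$ and let $\eta\downarrow0$. The function $2\re\hat\rho(y,i\omega)$ is the Fourier transform of the bounded continuous function $\rho(y,|t|)$. Its weighted integral is thus a Gaussian mean of $\rho(y,|t|)$, which tends boundedly to $\rho(y,0)$. We obtain $0\le E_0+\int_0^x\tr(W(y)\rho(y,0))\,dy$, that is,
\begin{equation}\label{planch}
\int_0^x\sum_{i,j}\frac{W_{ij}^2}{c_{ij}}\,dy\le E_0 .
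\end{equation}

Now work on a bounded $x$-interval, where $|S|\cleq1+|W|$. Since $\hat\rho$ is a contraction on the imaginary axis, and $t(\rho*W\rho)=(t\rho)*W\rho+\rho*W(t\rho)$, Plancherel's theorem gives
\[
\|G\|_{L^2}\cleq(1+|W|)\|\rho\|_{L^2},\qquad\|tG\|_{L^2}\cleq(1+|W|)\|t\rho\|_{L^2}.
\]
By (\ref{mild}), (\ref{planch}) and Gronwall's inequality, $\|\rho\|_{L^2}\cleq\|\rho_0\|_{L^2}$ and $\|t\rho\|_{L^2}\cleq\|t\rho_0\|_{L^2}$. In particular $\|\rho\|_{L^1}$ stays bounded. Next, $(\rho*W\rho)_t=\rho(x,0)W\rho+\rho_t*W\rho$, so for $0<\ell\le\infty$
\begin{equation}\label{Gl}
\|G\|_{(\ell)}\cleq(1+|W|)\,(1+\|\rho\|_{L^1(0,\ell)})\,\|\rho\|_{(\ell)} .
\end{equation}
With $\ell=\infty$, Gronwall's inequality bounds $\|\rho_t\|_{L^1}$. Hence the $\mathcal X$ norm cannot blow up, and the solution is global.

On $[0,X_s]$, (\ref{init}) gives $\|\rho\|_{L^1(0,T)}\cleq\|\rho\|_{L^2}\cleq1$. Since $\tau_{ij}(x)-\tau_{ij}(y)\le\ell(y)-\ell(x)$ for $y\le x$, (\ref{mild}) and (\ref{Gl}) give
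\[
\|\rho(x,\cdot)\|_{(\ell(x))}\cleq\|\rho_0\|_{(T)}+\int_0^x(1+|W(y)|)\,\|\rho(y,\cdot)\|_{(\ell(y))}\,dy .
\]
A last use of Gronwall's inequality, with (\ref{init}) and (\ref{planch}), proves (\ref{tri}). \QED

\subsection{Construction of $B$}

Set $t=0$ in (\ref{mild}), write $G(y,t)=G(y,0)+\int_0^tG_t$, and apply Fubini's theorem. This shows that $x\mapsto\rho(x,0)$ is in $W^{1,1}_{loc}$. We may therefore define, by a Miura type formula,
\[
\Pi=P-2\Lambda^{1/2}\rho(x,0)\Lambda^{1/2},\qquad B_\kappa=-\Pi'-\Pi^\top\Pi\in L^1_{loc}.
\]
Then $\Pi^\top-\Pi=A$, so $B_\kappa-B_\kappa^\top=A'$. Comparing entries also gives
\begin{equation}\label{WS}
\Lambda^{1/2}\Pi\Lambda^{-1/2}+\tfrac12\Lambda'\Lambda^{-1}=W+S .
\end{equation}

We compute the response of $(A,B_\kappa)$. On a bounded $x$-interval choose $\sigma$, in terms of $\sup_x\|\rho\|_{L^2}$, so that $\|e^{-\sigma t}\rho\|_{L^1}\le\frac12$. The series $\nu=\rho-\rho*\rho+\rho*\rho*\rho-\cdots$ then satisfies
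\begin{equation}\label{nu}
\|e^{-\sigma t}\nu\|_{L^1}\le1,\qquad\hat\nu=\hat\rho(I+\hat\rho)^{-1},\qquad\nu_t=\rho_t-\rho(x,0)\nu-\rho_t*\nu .
\end{equation}

For $k>\sigma$ let $\Psi_+$ solve $\Psi_+'=Y\Psi_+$, $\Psi_+(0)=I$, and put $\Psi_-=\hat\rho\Psi_+$. By (\ref{rhohat}), $\Psi_\pm'=(\mp k\Lambda+S)\Psi_\pm+W\Psi_\mp$. By (\ref{WS}), the matrices $u=\Lambda^{-1/2}(\Psi_++\Psi_-)$ and $v=\Lambda^{1/2}(\Psi_+-\Psi_-)$ satisfy
\[
u'=\Pi u-kv,\qquad v'=-\Pi^\top v-kCu .
\]
Eliminating $v$ gives $u''+Au'+B_\kappa u=k^2Cu$. As $u$ is invertible, $u'u^{-1}$ solves (\ref{ric}) with $B_\kappa$ in place of $B$. Moreover
\[
u'u^{-1}=\Pi-k\Lambda^{1/2}(I-2\hat\nu)\Lambda^{1/2}=-k\Lambda+P+\hat m,\qquad m:=2\Lambda^{1/2}\nu_t\Lambda^{1/2}.
\]
By Theorem \ref{thm:forward}(b), applied on arbitrarily large triangles, $m$ is the solution of (\ref{R}) for $(A,B_\kappa)$. At $x=0$ we have $\nu=-\zeta/2$. So the response is $-z'\in L^p(0,\infty)$, which equals $r_\kappa$ on $(0,T)$. Also, (\ref{tri}) and (\ref{nu}) give
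\begin{equation}\label{mbound}
[m]_{1,\Omega_s}\cleq1,
\end{equation}
with a constant as in part (c).

To see that $B_\kappa\in L^p_{loc}$, regard one factor of $m*m$ in (\ref{down}) as a given coefficient. Then (\ref{down}) is a linear Volterra equation in $x$ on $\Omega_s$, for any final time. Its Neumann series converges in both $[\cdot]_{1,\Omega_s}$ and $[\cdot]_{p,\Omega_s}$, so $[m]_{p,\Omega_s}$ and $[F]_{p,\Omega_s}$ are finite. Setting $t=0$ in (\ref{down}) and using Minkowski's inequality shows that $Q$, and hence $B_\kappa$, is locally in $L^p$.

By (\ref{shift}), $B=B_\kappa+\kappa^2C\in\mathcal B$ has response $r$ on $(0,T)$. This proves (a).

In (b), injectivity follows from Theorem \ref{thm:stab}(a). If $r$ is positive on every $(0,T)$, part (a) gives a coefficient $B^{(T)}$ for each $T$. By Theorem \ref{thm:stab}(a), $B^{(T')}=B^{(T)}$ on $[0,X_s(T)]$ for $T'\ge T$. So these coefficients stabilize on bounded intervals to some $B\in\mathcal B$. Its response is $r$, because the response on $(0,T)$ depends only on the coefficients on $[0,X_f(T)]$.

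For (c), carry out the construction for $r$ and $\tilde r$ with the same $\kappa$. By Theorem \ref{thm:stab}(a), the resulting $B_\kappa,\tilde B_\kappa$ equal $B-\kappa^2C$, $\tilde B-\kappa^2C$ on $[0,X_s]$. By (\ref{mbound}), Proposition \ref{prop:comp} applies to them on $\Omega_s$, with $\cI_s=\emptyset$ and $A=\tilde A$. It gives
\[
\|B-\tilde B\|_{L^p(0,X_s)}\cleq\|\cV(r-\tilde r)\|_{L^p(0,T)}\cleq\|r-\tilde r\|_{L^p(0,T)} .
\]
\QED

\section{Proof of Theorem \ref{thm:sharp}}

Let $b_{11}=b_{22}=0$ and $b_{12}=b_{21}=1$. By uniqueness the corresponding $m$ does not depend on $x$. By (\ref{up}) it is locally Lipschitz in $t$, and $m_{12}(0)=1/c_{12}>0$.

Define $\tilde r$ on $(0,2T)$ by adding a constant $\eta>0$ to $r_{22}$ on $(T,2T)$. For small $\eta$ it is positive on $(0,2T)$. By Theorem \ref{thm:global} with $p=\infty$, it is the response of a symmetric, locally bounded $\tilde B$. Put
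\[
d=\tilde m-m,\qquad G=m*d+d*m+d*d,\qquad s=t+c_{22}x-T .
\]
Then $d$ is symmetric and locally bounded, and it vanishes for $s<0$ by Proposition \ref{prop:comp}. For $s<T$, (\ref{down}) reads
\begin{equation}\label{d}
d_{ij}(x,t)=(\tilde r-r)_{ij}(t+c_{ij}x)-\int_0^xG_{ij}(x-y,t+c_{ij}y)\,dy .
\end{equation}
Along the path in (\ref{d}), $s$ is constant for the $(2,2)$ entry, and decreases at a constant positive rate for the other entries. Each convolution in $G$ extends over an interval of length at most $\min(s,t)$.

For small $s>0$ we thus have $G=O(s)$. Hence $d_{22}=\eta+O(s)$ and $d_{11},d_{12}=O(s^2)$. Since $G_{11}$ does not involve $d_{22}$, it is $O(s^3)$, and so $d_{11}=O(s^4)$. Consequently
\[
G_{12}=\eta\,m_{12}(0)\min(s,t)+O(s^2),\qquad G_{11}=2m_{12}*d_{12}+O(s^5).
\]

Let $x\ge X_s/2$, let $s$ be small, and let $(i,j)\ne(2,2)$. The path in (\ref{d}) contains a segment of length $\asymp s$ on which the running values of $s$ and $t$ are both $\cgeq s$. The leading term of $G_{12}$ is nonnegative on the whole path, so $-d_{12}\asymp s^2$.

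It follows that $-m_{12}*d_{12}\cgeq s^2\min(s,t)$ in this region. The same path argument now gives $d_{11}\asymp s^4$ for $x\ge X_s$ and small $s$. Finally, at $t=0$ we have $s=c_{22}(x-X_s)$ and $\tilde b_{ij}-b_{ij}=c_{ij}d_{ij}$. \QED

\section{Proof of Theorem \ref{thm:forward}}

\subsection{Uniqueness and localization}

If $U$ solves (\ref{ibvp}) and $f$ is a test function, then $u=U*f$ and all its $t$-derivatives are $C^1$. The functions $w_\pm=\Lambda u_t\pm u_x$ satisfy
\[
(\Lambda\partial_t\mp\partial_x)w_\pm=Au_x+Bu\mp\Lambda'u_t .
\]
Integration along characteristics gives the usual linear Volterra system for $u,w_\pm$. The coefficient $B$ enters only through integrals in $x$. So the system is a contraction in the maximum norm on short time intervals, even for $B\in L^1_{loc}$.

Hence $U$ is unique and propagates with speed at most $1/\min_j\lambda_j$. In particular, $U_x(0,t)$ for $t<T$ depends only on the coefficients on $[0,X_f]$. Likewise the paths in (\ref{up}) do not leave $\Omega_f$. We may therefore modify the coefficients beyond $X_f$, with control of their norms, so that $A=B=0$ and $\Lambda=I$ for $x\ge X_f+1$. By uniqueness, the solutions constructed below for different $T$ fit together.

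\subsection{The Riccati system}

Let $\mathcal Km$ be the right side of (\ref{up}), and put $\|m\|_{q,\sigma}=\sup_x\|e^{-\sigma t}m(x,\cdot)\|_{L^q(0,\infty)}$. In (\ref{up}), $F_{ij}(y,\cdot)$ is delayed by $\tau_{ij}(y)-\tau_{ij}(x)\cgeq y-x$. So Minkowski's and Young's inequalities give, for $q=1,p$,
\[
\begin{aligned}
\|\mathcal Km\|_{q,\sigma}&\cleq\|Q\|_{L^q}+\sigma^{-1}(1+\|m\|_{1,\sigma})\|m\|_{q,\sigma},\\
\|\mathcal Km-\mathcal Kn\|_{1,\sigma}&\cleq\sigma^{-1}(1+\|m\|_{1,\sigma}+\|n\|_{1,\sigma})\|m-n\|_{1,\sigma},
\end{aligned}
\]
with constants depending only on $\Lambda$ and $\sup|A|$.

Take $\sigma$ large in terms of these constants and $\|Q\|_{L^1}$. Then $\mathcal K$ is a contraction on a ball of radius $\asymp1+\|Q\|_{L^1}$ for the norm $\|\cdot\|_{1,\sigma}$. The iterates of $0$, and hence their limit $m$, satisfy $\|m\|_{p,\sigma}\cleq\|Q\|_{L^p}$. This proves existence and the stated bounds. The second inequality also holds on $\Omega_f$, and gives uniqueness there. In the self-adjoint case $P^\top=A+P$ and $Q^\top=Q$, so all the iterates are symmetric.

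Since $\Lambda P+P\Lambda+A\Lambda+\Lambda'=0$, substitution shows that $M=-k\Lambda+P+\hat m$ solves (\ref{ric}) exactly when
\begin{equation}\label{ode}
\hat m_{ij}'=kc_{ij}\hat m_{ij}-Q_{ij}-\hat F_{ij}.
\end{equation}
The Laplace transform of (\ref{up}) is
\[
\hat m_{ij}(x,k)=\int_x^\infty e^{-k(\tau_{ij}(y)-\tau_{ij}(x))}\big(Q_{ij}(y)+\hat F_{ij}(y,k)\big)\,dy,\qquad\re k>\sigma .
\]
This implies (\ref{ode}), and proves the existence claim in (b).

Conversely, let $n$ be any kernel as in (b). Integrate (\ref{ode}) for $\hat n$ from $x$ to $X_f$ and invert the Laplace transform. The term from the endpoint $X_f$ is supported in $t\ge\tau_{ij}(X_f)-\tau_{ij}(x)$, which lies outside the interior of $\Omega_f$. So $n$ satisfies (\ref{up}) on $\Omega_f$, and $n=m$ there.

Finally define $\hat U$ by $\hat U'=M\hat U$, $\hat U(0)=I$. Since $-k\Lambda$ is dissipative and $P+\hat m$ is bounded, $\hat U$ is analytic and bounded in $\re k>\sigma$, locally uniformly in $x$. By (\ref{ric}), $\hat U''+A\hat U'+B\hat U=k^2C\hat U$. So $\hat U$ is the Laplace transform of a solution of (\ref{ibvp}) in $C^1([0,\infty),\mathcal D'(\R))$. The identity $\hat U'(0)=M(0,k)$ is (\ref{data}) with $r=m(0,\cdot)$. \QED

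\end{document}
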